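\documentclass{amsart}

\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}

\def\fra{\mathfrak{A}}
\def\C{\mathcal C}
\def\G{\mathcal G}
\def\M{\mathcal M}
\def\er{\mathbb R}
\def\en{\mathbb N}
\def\ep{\varepsilon}
\def\ov{\overline}
\def\co{\operatorname{co}}
\def\cco{\operatorname{\overline{co}}}
\def\ext{\operatorname{ext}}
\def\di{\,\mathrm{d}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\setsep}{;\,}
\newcommand{\cat}{{}^{\frown}}

\begin{document}

\title[Minimum principle for sequential limits]{The minimum principle for sequential limits of affine functions with the point of continuity property and its failure for Borel strongly affine functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an affine function on a compact convex set $X$ which is non-positive at all extreme points. We prove that $f\le 0$ on $X$ whenever $f$ lies in the smallest class that contains the affine functions with the point of continuity property and is stable under pointwise limits of bounded sequences. This was previously known for monotone limits. The conclusion also holds if $f$ is strongly affine and every set $[f<a]$ is a countable union of resolvable sets. Both statements are special cases of one theorem on convex functions.

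In the opposite direction, we construct a simplex and a non-zero strongly affine function $f$ on it which vanishes at all extreme points and for which every set $[f>a]$ is $\sigma$-compact. This gives a negative answer to a question of P.~Dost\'al and J.~Spurn\'y.
\end{abstract}

\maketitle

\section{The minimum principle}

All vector spaces below are real, and $X$ is a non-empty compact convex subset of a Hausdorff locally convex space. Following \cite{ds}, we say that a function $f\colon X\to\er$ satisfies the \emph{minimum principle} if the inequality $f\le0$ on the set $\ext X$ of extreme points implies $f\le 0$ on $X$. For semicontinuous affine functions this is classical. P.~Dost\'al and J.~Spurn\'y \cite[Theorem~1.1]{ds} proved it for affine functions with the \emph{point of continuity property}, that is, those whose restriction to any non-empty closed set is continuous at some point. We denote the space of these functions, which are also called \emph{fragmented}, by $\fra^f(X)$, and the space of continuous affine functions by $\fra^c(X)$.

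Given a family $\mathcal F$ of bounded functions, we write $\mathcal F^\sigma$ for the smallest family containing $\mathcal F$ and stable under pointwise limits of uniformly bounded sequences. Allowing only monotone sequences, we get the family $\mathcal F^\mu$. A function $f$ on $X$ is \emph{strongly affine} if $\int_Xf\di\mu$ exists and equals $f(r(\mu))$ for every Radon probability $\mu\in\M^1(X)$, where $r(\mu)$ is the barycenter of $\mu$. A set $H\subseteq X$ is \emph{resolvable} if every non-empty closed set has a non-empty relatively open subset which is either contained in $H$ or disjoint from $H$. We abbreviate $\{x\in X\setsep f(x)<a\}$ to $[f<a]$, and similarly for other relations. Our first result reads as follows.

\begin{thm}
\label{min}
Let $X$ be a compact convex set and let $f\colon X\to\er$ satisfy one of the following conditions.
\begin{itemize}
\item[(a)] The function $f$ belongs to $(\fra^f(X))^\sigma$.
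\item[(b)] The function $f$ is strongly affine and $[f<a]$ is a countable union of resolvable sets for each $a\in\er$.
\end{itemize}
Then $f\le 0$ on $\ext X$ implies $f\le 0$ on $X$.
\end{thm}

Either part contains the theorem of \cite{ds}. Indeed, functions in $\fra^f(X)$ are strongly affine (see \cite[Theorem~4.21]{lmns}), and strongly affine functions are bounded (see \cite[Satz~2.1]{krause}). Resolvable sets form an algebra containing the open sets, and a real function on a compact space has the point of continuity property if and only if the preimages of open sets are countable unions of resolvable sets (see \cite[Proposition~2.1 and Theorem~2.3]{koumou}). So (b) keeps one half of this property. We show in Section~\ref{s:example} that the other half does not suffice.

The closest earlier results are due to O.\,F.\,K.~Kalenda, J.~Rondo\v s and J.~Spurn\'y \cite[Theorems~7.3 and~7.4]{krs}. They obtained the minimum principle for $(\fra^f(X))^\mu$ and for $(\fra^s(X))^\sigma$, where $\fra^s(X)$ consists of the differences of lower semicontinuous affine functions. Both spaces are contained in $(\fra^f(X))^\sigma$. In another direction, Rondo\v s and Spurn\'y \cite{rs} proved the principle for bounded convex functions with the point of continuity property; see \cite{rs2} for a version in an abstract setting.

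The gain from non-monotone limits is easy to see when $X=-X$, for example when $X$ is a dual unit ball. Then $g(x)+g(-x)=2g(0)$ for every affine $g$. Hence semicontinuous affine functions are continuous, and bounded monotone sequences of affine functions converge uniformly. Thus $(\fra^f(X))^\mu=\fra^f(X)$, while $(\fra^s(X))^\sigma$ contains only Baire functions. Now let $L$ be the topological sum of $[0,1]$ and $[0,\omega_1]$, and let $X$ be the unit ball of $C(L)^*$. Each function $\mu\mapsto\mu(\{t\})=\frac12(\norm{\mu+\delta_t}-\norm{\mu-\delta_t})$ is a difference of lower semicontinuous functions, so it lies in $\fra^f(X)$. Therefore
\[
\mu\mapsto \mu\bigl((\mathbb Q\cap[0,1])\cup\{\omega_1\}\bigr)
\]
belongs to $(\fra^f(X))^\sigma$. Its restriction to the Dirac measures shows that it is neither fragmented nor Baire.

We derive Theorem~\ref{min} from a statement on convex functions which also covers the result of \cite{rs} quoted above. Let $\C_0(X)$ be the family of all bounded convex functions $g\colon X\to\er$ with the following two properties.
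\begin{itemize}
\item[(C1)] For each non-empty compact $K\subseteq X$ we have $\sup g(\cco K)=\sup g(K)$.
\item[(C2)] For each $a\in\er$, the set $[g<a]$ is a countable union of resolvable sets.
\end{itemize}
Let $\C(X)$ be the smallest family containing $\C_0(X)$ and stable under taking
\begin{itemize}
\item[(O1)] linear combinations of two functions with non-negative coefficients,
\item[(O2)] suprema of non-empty uniformly bounded families of any cardinality,
\item[(O3)] limits of uniformly bounded non-increasing sequences.
\end{itemize}
All its members are bounded and convex, and $\fra^c(X)\subseteq\C_0(X)$. In particular, $\C(X)$ contains all constants.

\begin{thm}
\label{convex}
Let $X$ be a compact convex set. Then $\sup f(X)=\sup f(\ext X)$ for every $f\in\C(X)$.
\end{thm}

Sequences cannot be replaced by nets in (O3). On $\M^1([0,1])$, the lower semicontinuous affine functions $\mu\mapsto\mu([0,1]\setminus F)$, with $F$ finite, decrease to the mass of the continuous part of $\mu$. This well-known function of Choquet vanishes at all extreme points.

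The proof of Theorem~\ref{convex} finds an extreme point in a decreasing sequence of slices. This scheme comes from Choquet's proof that $\ext X$ is a Baire space (see \cite[\S27]{choquet}). Our slices, however, are cut by discontinuous functions, and the main task is to make sure that these functions do not drop at the limit point.

We first check that the functions treated in \cite{rs} lie in $\C_0(X)$. The argument is a variant of the exhaustion used for Choquet's barycentric theorem (see \cite[Chapter~14]{phelps}), and we claim no novelty for it.

\begin{lemma}
\label{pcp}
Every bounded convex function $g\colon X\to\er$ with the point of continuity property belongs to $\C_0(X)$.
\end{lemma}

\begin{proof}
Condition (C2) holds by \cite[Theorem~2.3]{koumou}. Suppose that (C1) fails. Then there are a compact set $K$, a point $x\in\cco K$ and numbers $a<b$ such that $g\le a$ on $K$ and $g(x)>b$. Choose $\mu_0\in\M^1(K)$ with $r(\mu_0)=x$. For positive Radon measures $\nu$ on $K$ put
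\[
p(\nu)=\norm{\nu}\bigl(g(r(\nu/\norm{\nu}))-b\bigr)\quad\text{if }\nu\ne0,\qquad p(0)=0.
\]
Since $g$ is convex, $p$ is subadditive. Also $p(\nu)\le C\norm{\nu}$, where $C=\sup g(X)-b$.

Given $\mu_{n-1}$, consider the measures $\nu$ with $0\le\nu\le\mu_{n-1}$ and $p(\nu)\le0$. Let $\nu_n$ be one of them whose norm is at least half of the supremum of their norms, and put $\mu_n=\mu_{n-1}-\nu_n$. Then $\sum_n\norm{\nu_n}\le1$, so $(\mu_n)$ decreases and converges in norm to a measure $\sigma\ge0$. As $0<p(\mu_0)\le p(\mu_n)\le C\norm{\mu_n}$, we have $\sigma\ne0$. If $0\le\nu\le\sigma$ and $p(\nu)\le0$, then $\norm{\nu}\le2\norm{\nu_n}$ for all $n$, and so $\nu=0$. It follows that $g>b$ on the convex set
\[
D=\{r(\nu)\setsep \nu\in\M^1(K),\ \nu\le c\sigma\text{ for some }c>0\}.
\]

Let $L\subseteq K$ be the support of $\sigma$ and $Y=\cco L$. Then $D\subseteq Y$. If $V$ is a closed convex neighborhood of a point of $L$, the normalized restriction of $\sigma$ to $V$ has its barycenter in $V\cap D$. Hence $L\subseteq\ov D$, and $D$ is dense in $Y$. But $g\le a$ on $\co L$, which is dense in $Y$ as well. So $g|_Y$ has no point of continuity, a contradiction.
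\end{proof}

By a \emph{slice} we mean a non-empty set of the form $S=[v>0]$ with $v\in\C(X)$. Multiplying $v$ by a positive number, we can always arrange that $\sup v(X)=1$. For a slice $S$ we put
\[
Z(S)=\{z\in X\setsep\text{every neighborhood of $z$ contains a slice $S'\subseteq S$}\}.
\]
This is a closed subset of $\ov S$, and $Z(S')\subseteq Z(S)$ for slices $S'\subseteq S$. Moreover,
\begin{equation}
\label{local}
\begin{gathered}
\text{if an open set $V\subseteq X$ meets $Z(S)$,}\\
\text{then $Z(S')\subseteq V\cap Z(S)$ for some slice $S'\subseteq S$.}
\end{gathered}
\end{equation}
Indeed, take a closed neighborhood $V'\subseteq V$ of a point of $V\cap Z(S)$ and a slice $S'\subseteq S\cap V'$.

The next lemma applies two familiar tools to the graph of $v$. These are Choquet's lemma on slices at an extreme point (see \cite[\S25]{choquet}) and the decomposition behind the Asplund--Namioka--Bourgain lemma (see \cite[Chapter~3]{bourgin}).

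\begin{lemma}
\label{core}
Let $v\in\C(X)$ satisfy $\sup v(X)=1$ and let $S=[v>0]$. Then $Z(S)\neq\emptyset$ and
\begin{equation}
\label{estimate}
g(x)\le v(x)\sup g(Z(S))+(1-v(x))\sup g(X),\qquad x\in S,\ g\in\C_0(X).
\end{equation}
In particular, $\inf g(S)\le\sup g(Z(S))$ for each $g\in\C_0(X)$.
\end{lemma}

\begin{proof}
Put
\[
A=(X\times\{0\})\cup\{(x,v(x))\setsep x\in S\},\qquad \Gamma=\cco A\subseteq X\times[0,1].
\]
We first show that $z\in Z(S)$ whenever $(z,t)\in\ext\Gamma$ and $t>0$.

Let $V\subseteq X$ be an open neighborhood of $z$. The set $R=\Gamma\setminus(V\times(0,1])$ is compact and contains $X\times\{0\}$. By Milman's theorem, $(z,t)\notin\cco R$. So there are $h\in\fra^c(X)$ and $\beta\in\er$ such that
\[
h(z)+\beta t>0\qquad\text{and}\qquad h(x)+\beta s\le0\quad\text{for }(x,s)\in R.
\]
Then $h\le0$ on $X$, whence $\beta>0$ and $w=h+\beta v\in\C(X)$. The continuous affine function $(x,s)\mapsto h(x)+\beta s$ is positive at some point of $A$, and this point is not in $X\times\{0\}$. Hence $[w>0]$ is non-empty, so it is a slice. If $w(x)>0$, then $v(x)>0$ and $(x,v(x))\in\Gamma\setminus R$. Thus $[w>0]\subseteq S\cap V$, which proves that $z\in Z(S)$.

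Since $\Gamma\not\subseteq X\times\{0\}$, the Krein--Milman theorem now gives $Z(S)\ne\emptyset$. The convex hull of the union of two compact convex sets is compact, so the same theorem yields
\[
\Gamma\subseteq\co\bigl((\cco Z(S)\times[0,1])\cup(X\times\{0\})\bigr).
\]
For $x\in S$ we can therefore write $(x,v(x))=\lambda(z,t)+(1-\lambda)(y,0)$ with $z\in\cco Z(S)$, $y\in X$ and $\lambda,t\in[0,1]$. By convexity and (C1),
\[
g(x)\le\lambda\sup g(Z(S))+(1-\lambda)\sup g(X).
\]
The right-hand side is non-increasing in $\lambda$, and $\lambda\ge\lambda t=v(x)$. This gives \eqref{estimate}. The last assertion follows by choosing points $x$ with $v(x)\to1$.
\end{proof}

\begin{lemma}
\label{resolvable}
Let $S$ be a slice, $g\in\C_0(X)$ and $a<\inf g(S)$. If $H\supseteq[g\ge a]$ is resolvable, then $Z(S')\subseteq H$ for some slice $S'\subseteq S$.
\end{lemma}

\begin{proof}
Let $V$ be an open set meeting $Z(S)$. By \eqref{local} there is a slice $T\subseteq S$ with $Z(T)\subseteq V\cap Z(S)$. Lemma~\ref{core} gives $\sup g(Z(T))\ge\inf g(T)>a$, so $H$ meets $V\cap Z(S)$. Thus $H\cap Z(S)$ is dense in the non-empty closed set $Z(S)$. Being resolvable, $H$ contains a non-empty relatively open subset of $Z(S)$. It remains to use \eqref{local} once more.
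\end{proof}

\begin{lemma}
\label{supremum}
Let $S$ be a slice, $\ep>0$, and let $g$ be the supremum of a non-empty uniformly bounded family $(g_j)_{j\in J}$ in $\C(X)$. Then there are $j\in J$ and a slice $S'\subseteq S$ such that
\[
\sup g(S')\le\inf g_j(S')+\ep.
\]
In particular, each $g\in\C(X)$ has oscillation at most $\ep$ on some slice $S'\subseteq S$.
\end{lemma}

\begin{proof}
Write $S=[v>0]$ with $v\in\C(X)$ and $\sup v(X)=1$, and put
\[
m=\inf_{0<\delta<1}\,\sup g([v>1-\delta]).
\]
Fix $\delta\in(0,1)$ such that $g\le m+\frac\ep2$ on $[v>1-\delta]$, and then $c>0$ such that $c\delta\ge\sup g(X)-m+\frac\ep2$. The functions
\[
w_j=g_j-m+\tfrac\ep2-c(1-v),\qquad j\in J,
\]
belong to $\C(X)$. If $w_j(x)>0$, then $g_j(x)>m-\frac\ep2$ and $c(1-v(x))<c\delta$. The latter inequality implies $x\in S$ and $g(x)\le m+\frac\ep2$. So $S'=[w_j>0]$ is as required, provided that it is non-empty.

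By the definition of $m$, there is $x\in X$ with $c(1-v(x))<\frac\ep4$ and $g(x)>m-\frac\ep4$. Choose $j$ with $g_j(x)>m-\frac\ep4$. Then $w_j(x)>0$.

The last assertion is the case of a one-element family.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{convex}}]
Since $\C(X)$ is stable under adding constants, it suffices to assume that $[f>0]\ne\emptyset$ and to find an extreme point of $X$ in this set.

We begin with some notation. For an ordinal $\alpha>0$, let $\C_\alpha(X)$ consist of the members of $\bigcup_{\beta<\alpha}\C_\beta(X)$ and of all functions obtained from them by one of the operations (O1)--(O3). These families eventually stabilize, and their union is $\C(X)$. The \emph{rank} of $g\in\C(X)$ is the least $\alpha$ with $g\in\C_\alpha(X)$. For each $g$ of positive rank we fix one way of obtaining it by a single operation from functions of smaller rank. Let $(a_i)_{i\in\en}$ enumerate the rationals. For each $g$ of rank $0$ we use (C2) to fix resolvable sets $H(g,i,k)$ such that
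\begin{equation}
\label{hdelta}
[g\ge a_i]=\bigcap_{k\in\en}H(g,i,k),\qquad i\in\en.
\end{equation}

(i) \emph{Construction of slices.} We construct slices $S_1\supseteq S_2\supseteq\cdots$, written as $S_n=[v_n>0]$ with $v_n\in\C(X)$ and $\sup v_n(X)=1$, and finite sets $\G_1\subseteq\G_2\subseteq\cdots\subseteq\C(X)$. We start with $S_1=[f>0]$ and $\G_1=\emptyset$, and we require the following for each $n$.
\begin{itemize}
\item[(P1)] We have $v_n\in\G_{n+1}$, and $v_n>1-\frac1{n+2}$ on $S_{n+1}$.
\item[(P2)] If $g\in\G_n$ has rank $0$, $i,k\le n$ and $\sup g(S_{n+1})>a_i+\frac1n$, then $Z(S_{n+1})\subseteq H(g,i,k)$.
\item[(P3)] If $g\in\G_n$ is obtained by (O1), both functions used belong to $\G_{n+1}$. If it is obtained by (O3), the first $n$ terms of the sequence belong to $\G_{n+1}$.
\item[(P4)] If $g\in\G_n$ is obtained by (O2) from $(g_j)_{j\in J}$, there is $j\in J$ such that $g_j\in\G_{n+1}$ and $\sup g(S_{n+1})\le\inf g_j(S_{n+1})+\frac1n$.
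\end{itemize}
Suppose that $S_n$, $v_n$ and $\G_n$ are given. There are finitely many requirements on $S_{n+1}$, and each of them passes from a slice to all smaller slices. So we may meet them one after another, beginning with the slice $[v_n>1-\frac1{n+2}]$. For (P4) we use Lemma~\ref{supremum}. For (P2) we first use the same lemma to pass to a slice $S$ on which $g$ has oscillation at most $\frac1n$. If $\sup g(S)\le a_i+\frac1n$, the requirement is met. Otherwise $\inf g(S)>a_i$, and we apply Lemma~\ref{resolvable}. Finally, we obtain $\G_{n+1}$ by adding to $\G_n$ the finitely many functions named in (P1), (P3) and (P4).

Put
\[
\G=\bigcup_{n}\G_n,\qquad K=\bigcap_nZ(S_n),\qquad \gamma(g)=\lim_{n\to\infty}\bigl(\sup g(S_n)\bigr)\quad\text{for }g\in\G.
\]
By Lemma~\ref{core}, $K$ is the intersection of a decreasing sequence of non-empty compact sets, so it is non-empty and compact. Since the slices decrease, $\gamma(g)$ exists and
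\begin{equation}
\label{gamma}
\inf g(S_n)\le\gamma(g)\le\sup g(S_n),\qquad n\in\en.
\end{equation}

(ii) \emph{Values on $K$.} We prove by induction on the rank that
\begin{equation}
\label{nodrop}
g(y)\ge\gamma(g),\qquad g\in\G,\ y\in K.
\end{equation}
Fix $y\in K$ and $g\in\G$, and note that $g\in\G_n$ for all large $n$.

Let $g$ have rank $0$. If $a_i<\gamma(g)$ and $k\in\en$, then (P2) applies for all large $n$, so $y\in H(g,i,k)$. By \eqref{hdelta}, $g(y)\ge a_i$. Hence $g(y)\ge\gamma(g)$.

If $g=c_1g_1+c_2g_2$ is obtained by (O1), then $g_1,g_2\in\G$ and
\[
\gamma(g)\le c_1\gamma(g_1)+c_2\gamma(g_2)\le c_1g_1(y)+c_2g_2(y)=g(y).
\]

If $g$ is obtained by (O2), then for each large $n$ we get from (P4) and \eqref{gamma} a function $g_j\in\G$ of smaller rank with
\[
\gamma(g)\le\gamma(g_j)+\tfrac1n\le g_j(y)+\tfrac1n\le g(y)+\tfrac1n.
\]

If $g$ is obtained by (O3) from $(g_k)$, then all $g_k$ belong to $\G$ and $g\le g_k$. Thus $\gamma(g)\le\gamma(g_k)\le g_k(y)$, and we let $k\to\infty$. This proves \eqref{nodrop}.

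Applying \eqref{nodrop} to $v_n$ and using (P1) with \eqref{gamma}, we obtain
\begin{equation}
\label{deep}
v_n(y)\ge1-\tfrac1{n+2},\qquad y\in K,\ n\in\en.
\end{equation}

(iii) \emph{The extreme point.} Let $y$ be an extreme point of $\cco K$. By Milman's theorem, $y\in K$. So $v_1(y)>0$ by \eqref{deep}, which means that $f(y)>0$. We show that $y\in\ext X$.

Let $y=\frac12(x+x')$ with $x,x'\in X$. Since $v_n$ is convex and $v_n\le1$, \eqref{deep} gives
\[
1\ge v_n(x)\ge2v_n(y)-1\ge1-\tfrac2{n+2}>0.
\]
Thus $x\in S_n$ for all $n$, and $v_n(x)\to1$. For $h\in\fra^c(X)$, inequality \eqref{estimate} reads
\[
h(x)\le v_n(x)\max h(Z(S_n))+(1-v_n(x))\max h(X).
\]
By compactness, $\max h(Z(S_n))\to\max h(K)$, and hence $h(x)\le\max h(K)$. The Hahn--Banach theorem yields $x\in\cco K$, and in the same way $x'\in\cco K$. As $y$ is extreme in $\cco K$, we conclude that $x=x'=y$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{min}}]
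By Theorem~\ref{convex}, we only need to show that $f\in\C(X)$.

(a) If $(f_n)$ is a uniformly bounded sequence in $\C(X)$, then (O2) and (O3) give
\begin{equation}
\label{limsup}
\limsup_{n\to\infty}f_n=\inf_k\,\sup_{n\ge k}f_n\in\C(X).
\end{equation}
Since $\fra^f(X)\subseteq\C_0(X)$ by Lemma~\ref{pcp}, it follows that $(\fra^f(X))^\sigma\subseteq\C(X)$.

(b) If $K\subseteq X$ is compact, each point of $\cco K$ is the barycenter of a probability carried by $K$. So a strongly affine function satisfies (C1), and $f\in\C_0(X)$.
\end{proof}

For continuous affine functions, the first two assertions below are the theorems of Simons \cite{simons} (for the boundary $\ext X$) and Rainwater \cite{rainwater}. The third extends the vector-valued principle of \cite{ds}.

\begin{cor}
Let $X$ be a compact convex set and let $(f_n)$ be a uniformly bounded sequence in $(\fra^f(X))^\sigma$.
\begin{itemize}
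\item[(a)] The function $\limsup_nf_n$ has the same supremum on $X$ as on $\ext X$.
\item[(b)] If $(f_n)$ converges pointwise on $\ext X$, then it converges pointwise on $X$. If the limit is $0$ on $\ext X$, then it is $0$ on $X$.
\item[(c)] Let $F$ be a locally convex space and let $f\colon X\to F$ satisfy $\tau\circ f\in(\fra^f(X))^\sigma$ for all $\tau\in F^*$. Then $f(X)\subseteq\cco f(\ext X)$.
\end{itemize}
\end{cor}

\begin{proof}
(a) Combine \eqref{limsup} with Theorem~\ref{convex}.

(b) The functions $-f_n$ also lie in $(\fra^f(X))^\sigma$. So $\limsup_nf_n+\limsup_n(-f_n)$ is a non-negative member of $\C(X)$. It vanishes on $\ext X$, and hence on $X$. The second statement follows from (a) applied to $(f_n)$ and $(-f_n)$.

(c) By Theorem~\ref{convex}, $\tau(f(x))\le\sup\tau(f(\ext X))$ for all $x\in X$ and $\tau\in F^*$. Thus no $f(x)$ can be strictly separated from $\cco f(\ext X)$.
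\end{proof}

\section{A Borel counterexample}
\label{s:example}

This section shows that the inequality in Theorem~\ref{min}(b) cannot be reversed. The starting point is the following theorem of M.~Talagrand (see \cite{talagrand} or \cite[Theorem~12.65]{lmns}):

\emph{There are a simplex $X$ and a universally measurable strongly affine function on $X$ which vanishes on $\ext X$ but not on the whole of $X$.}

Dost\'al and Spurn\'y asked whether the minimum principle holds for strongly affine functions that are \emph{Borel} (see \cite[Question~1.2]{ds}). As they point out, it does if $X$ is metrizable or if the function is Baire.

We recall that $X$ is a \emph{simplex} if each of its points is the barycenter of only one probability measure that is maximal in the Choquet order. A maximal measure is carried by $\ov{\ext X}$ (see \cite[Theorem~3.79]{lmns}). It has no atom at a non-extreme point, since such an atom could be split.

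The answer to the question is negative.

\begin{thm}
\label{example}
There exist a simplex $X$ and a strongly affine function $f\colon X\to[0,1]$ such that $[f>a]$ is $\sigma$-compact for each $a\in\er$, $f=0$ on $\ext X$, and $f$ attains the value $1$. Moreover, $\ext X$ is a $G_\delta$ subset of its closure.
\end{thm}

The preimage of an open set under this function is a countable union of differences of $F_\sigma$ sets. So the minimum principle, which holds for affine functions of the first Borel class by \cite{ds}, fails for strongly affine functions already in the second class.

The construction iterates the porcupine construction of E.~Bishop and K.~de~Leeuw \cite{bdl}. The idea of violating the principle on a non-metrizable simplex is Talagrand's. We have not compared his simplex with ours, and the two may be closely related; what we claim as new is the descriptive class of $f$.

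\begin{proof}[{\bf Proof of Theorem~\ref{example}}]
Put $I=[0,1]$ and $J=I\cup\{2\}\subseteq\er$. Let $N$ be the set of all finite sequences in $I$, including the empty one, let $B=I^{\en}$, and let $K=N\cup B$. For $s\in N$ and $t\in I$ we write $s\cat t$ for the sequence $s$ followed by $t$. Every sequence counts as an initial segment of itself. For $s\in N$ define $\pi_s\colon K\to J$ by
\[
\pi_s(x)=
\begin{cases}
t&\text{if $t\in I$ and $s\cat t$ is an initial segment of $x$},\\
2&\text{if there is no such $t$}.
\end{cases}
\]
For $s,u\in N$ and $t\in I$ we then have
\begin{equation}
\label{coordinates}
\pi_s(s)=2,\qquad\pi_s(s\cat t)=t,\qquad\pi_u(s\cat t)=\pi_u(s)\quad\text{if }u\ne s.
\end{equation}
We give $K$ the weakest topology in which all $\pi_s$ are continuous.

\begin{claim}
\label{c:compact}
The space $K$ is compact and Hausdorff. For each $n$, the set $K_n$ of all sequences of length at most $n$ is closed in $K$.
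\end{claim}

\begin{proof}[Proof of Claim~\ref{c:compact}]
The mapping $\pi=(\pi_s)_{s\in N}$ takes $K$ into
\[
R=\{\xi\in J^N\setsep\text{for all $s\in N$ and $t\in I$, }\ \xi_{s\cat t}=2\text{ or }\xi_s=t\},
\]
which is a closed subset of $J^N$. We show that $\pi$ is a bijection onto $R$.

Given $\xi\in R$, define a sequence $x\in K$ by $x_{n+1}=\xi_{(x_1,\dots,x_n)}$ for $n=0,1,\dots$, stopping as soon as the right-hand side equals $2$. If $\xi=\pi(x')$, this procedure returns $x'$, so $\pi$ is injective. For any $\xi\in R$ we have $\pi_s(x)=\xi_s$ whenever $s\in N$ is an initial segment of $x$. If $s=(s_1,\dots,s_n)$ and $\xi_s\ne2$, the definition of $R$ gives successively $\xi_{(s_1,\dots,s_k)}=s_{k+1}$ for $k=n-1,\dots,0$, so $s$ is an initial segment of $x$. Hence $\xi_s=2=\pi_s(x)$ for all remaining $s$, and $\pi(x)=\xi$.

Thus $K$ is homeomorphic to $R$. Finally, $K_n=\bigcap_{s\in I^n}\pi_s^{-1}(\{2\})$.
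\end{proof}

By \eqref{coordinates}, for each $s\in N$ the mapping $t\mapsto s\cat t$ is a homeomorphism of $I$ onto a compact set $I_s\subseteq N$. The sets $I_s$ are pairwise disjoint. Let $\lambda_s\in\M^1(K)$ be the image of the Lebesgue measure under this mapping, and put
\[
E=\{h\in C(K)\setsep h(s)=\lambda_s(h)\text{ for all }s\in N\}.
\]

\begin{claim}
\label{c:annihilator}
The space $E$ separates the points of $K$, and its annihilator in $C(K)^*$ is
\[
E^\perp=\Bigl\{\sum_{s\in N}c_s(\delta_s-\lambda_s)\setsep (c_s)\in\ell^1(N)\Bigr\}.
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{c:annihilator}]
If $\psi\in C(J)$ and $\psi(2)=\int_0^1\psi(t)\di t$, then $\psi\circ\pi_u\in E$ for every $u\in N$ by \eqref{coordinates}. Such functions $\psi$ separate the points of $J$, so $E$ separates the points of $K$.

Define a bounded operator $T\colon C(K)\to\ell^\infty(N)$ by $Th=(h(s)-\lambda_s(h))_{s\in N}$. Suppose that $h$ depends only on the coordinates $\pi_u$ with $u$ in a finite set $F$. For $s\notin F$, \eqref{coordinates} shows that $h=h(s)$ on $I_s$, and so $(Th)_s=0$. These functions $h$ are dense in $C(K)$ by the Stone--Weierstrass theorem. Hence we may regard $T$ as an operator into $c_0(N)$. Its adjoint is
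\[
T^*c=\sum_{s\in N}c_s(\delta_s-\lambda_s),\qquad c\in\ell^1(N).
\]
The measures $\lambda_s$ have no atoms and are carried by disjoint sets. So all the measures $\delta_s$ and $\lambda_s$, $s\in N$, are mutually singular, and $\norm{T^*c}=2\norm{c}$. Therefore the range of $T^*$ is norm closed. By the closed range theorem it equals $(\ker T)^\perp=E^\perp$.
\end{proof}

Let $q\colon\M^1(K)\to E^*$ be the restriction mapping and let $X=q(\M^1(K))$, with the weak$^*$ topology. Then $X$ is a compact convex set, and $\phi(x)=q(\delta_x)$ defines a homeomorphic embedding $\phi\colon K\to X$. For $\mu\in\M^1(K)$, the image measure $\phi(\mu)$ has barycenter $q(\mu)$.

\begin{claim}
\label{c:simplex}
We have $\ext X=\phi(B)$, and $X$ is a simplex.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c:simplex}]
Since $X=\cco\phi(K)$, Milman's theorem gives $\ext X\subseteq\phi(K)$. If $s\in N$, then $\phi(s)=q(\lambda_s)$ is the barycenter of $\phi(\lambda_s)$. This is not a Dirac measure, so $\phi(s)\notin\ext X$. Now let $x\in B$ and $\phi(x)=\frac12(q(\mu_1)+q(\mu_2))$ with $\mu_1,\mu_2\in\M^1(K)$. The measure $\frac12(\mu_1+\mu_2)-\delta_x$ lies in $E^\perp$, so it vanishes on $\{x\}$ by Claim~\ref{c:annihilator}. Hence $\mu_1=\mu_2=\delta_x$, and $\phi(x)\in\ext X$.

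Consider two maximal probabilities on $X$ with the same barycenter. They have the form $\phi(\mu_1)$ and $\phi(\mu_2)$, where $\mu_1,\mu_2\in\M^1(K)$ have no atoms in $N$ and $q(\mu_1)=q(\mu_2)$. By Claim~\ref{c:annihilator}, $\mu_1-\mu_2=\sum_sc_s(\delta_s-\lambda_s)$ for some $c\in\ell^1(N)$. Evaluating both sides on $\{s\}$ gives $c_s=0$ for each $s\in N$. Thus $\mu_1=\mu_2$.
\end{proof}

The set $N=\bigcup_nK_n$ is $\sigma$-compact. So $\ext X$ is a $G_\delta$ subset of the compact set $\phi(K)$, and hence of $\ov{\ext X}$. Both $\delta_s$ and $\lambda_s$ give mass $1$ to $N$, so by Claim~\ref{c:annihilator} every $\nu\in E^\perp$ satisfies $\nu(N)=0$. Consequently, the formula
\[
f(q(\mu))=\mu(N),\qquad\mu\in\M^1(K),
\]
defines a function $f\colon X\to[0,1]$. It equals $0$ on $\phi(B)=\ext X$ and $1$ on $\phi(N)$.

\begin{claim}
\label{c:function}
Each set $[f>a]$ is $\sigma$-compact, and $f$ is strongly affine.
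\end{claim}

\begin{proof}[Proof of Claim~\ref{c:function}]
By Claim~\ref{c:compact}, the affine functions $u_n(\mu)=\mu(K_n)$ are upper semicontinuous on $\M^1(K)$. They increase to $f\circ q$. Therefore
\[
[f>a]=\bigcup_{n,k\in\en}q\bigl(\{\mu\in\M^1(K)\setsep u_n(\mu)\ge a+\tfrac1k\}\bigr)
\]
is a countable union of compact sets. In particular, $f$ is Borel.

Let $\Lambda\in\M^1(X)$. As $q$ is a continuous surjection of one compact space onto another, there is a Radon probability $\Lambda'$ on $\M^1(K)$ with $q(\Lambda')=\Lambda$. Its barycenter $\mu\in\M^1(K)$ satisfies $q(\mu)=r(\Lambda)$, because $q$ is continuous and affine. Each $u_n$ is semicontinuous and affine, hence strongly affine. By the monotone convergence theorem,
\[
f(r(\Lambda))=\lim_{n\to\infty}u_n(\mu)=\lim_{n\to\infty}\int u_n\di\Lambda'=\int f\circ q\di\Lambda'=\int_Xf\di\Lambda.\qedhere
\]
\end{proof}

All assertions of Theorem~\ref{example} are now verified.
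\end{proof}

Comparing the example with Theorem~\ref{min}, we see in particular that part (b) of that theorem is not contained in part (a).

\begin{cor}
There is a simplex $X$ in which $\ext X$ is contained in a proper $G_\delta$ face, and on which some Borel function satisfies condition \textup{(b)} of Theorem~\ref{min} without belonging to $(\fra^f(X))^\sigma$.
\end{cor}

\begin{proof}
Take $X$ and $f$ from Theorem~\ref{example}. The face is $[f=0]$. The function $1-f$ satisfies (b). If it belonged to $(\fra^f(X))^\sigma$, so would $f$, contrary to Theorem~\ref{min}(a).
\end{proof}

\end{document}
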